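\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\numberwithin{equation}{section}

\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill{\sl q.e.d.}\par\medskip}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ic}{\operatorname{ic}}
\newcommand{\wc}{\operatorname{wc}}
\newcommand{\grt}{\operatorname{gt}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\ra}{\rightarrow}

\title{Tube domains and the diagonal theorems\\
for intersection complexes of fans}
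\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Ishida \cite{I1} attached to a finite fan $\Delta$ in an $r$-dimensional
space a complex $\ic(\Delta)$ of graded modules over exterior algebras.
Its bigraded cohomology $\H^i(\Gamma(\ic(\Delta)))_j$ describes the
intersection cohomology of the toric variety.

The main results of the sequel \cite{I2} are two diagonal theorems.
By the first, this cohomology lies on the line $i=j+r$ if $\Delta$ is
complete. The second treats the boundary of an $r$-dimensional cone.
There the cohomology lies on the line $i=j+r$ in the range $i+j<0$, and
on the line $i=j+r-1$ in the range $i+j\geq0$. This is a form of the
hard Lefschetz theorem for polytopes. In \cite{I2} both are derived
from a decomposition theorem for barycentric subdivisions. One lemma of
that derivation does not hold as stated, as we explain at the end of \S5.

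In other languages, two proofs are established. One applies the purity
and hard Lefschetz theorems of \cite{BBD}, or mixed Hodge modules, to
toric varieties (cf.\ \cite{DL}, \cite{Saito}). The other is due to
Karu \cite{Karu} and was reworked in \cite{BL2} and \cite{BBFK2}. It
starts from the sheaves and the Poincar\'e duality of \cite{BBFK1} and
\cite{BL1}, and reduces the Hodge--Riemann relations, through a sequence
of subdivisions, to McMullen's theorem on simple polytopes \cite{McM}.
Koszul duality relates that setting to exterior algebras
(cf.\ \cite{Weber}).

In this article we deduce the diagonal theorems from one inequality,
applied to one explicit convex function on the cone. The proof needs no
intersection pairing, Hodge--Riemann relations, Lefschetz theorem or
decomposition theorem, and it does not pass through the simplicial case.
It applies to irrational fans without change. Besides elementary
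homological algebra and sheaf theory, we quote three standard facts:
the Bochner--Kodaira--Nakano identity, the density of compactly supported
forms on a complete manifold, and the invariance of the exterior
derivative under bi-Lipschitz maps. Thus the proof is analytic in part.
We do not reprove the Hodge--Riemann relations, which are not among the
assertions of \cite{I2}.

In \S1, we replace the truncation by $i+j$ in the definition of
$\ic(\Delta)$ with a truncation by $j$ alone. The resulting complex has
a closed form.

In \S2, we show that, for the boundary of a cone, this complex computes
a weighted $L^2$-cohomology of the interior of the cone.

In \S3, we prove the required vanishing of this $L^2$-cohomology on the
tube domain over the cone.

The diagonal theorems follow in \S4. As a supplement, we derive in \S5
the decomposition theorem, for arbitrary subdivisions.

Several ideas are borrowed. The complex of \S1 is a quotient of the
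barycentric resolution of \cite{I2}. Truncation by weights goes back to
Goresky, Harder and MacPherson \cite{GHM} and to Morel \cite{Morel}. For
toric varieties, its agreement with the usual truncation is noted in
\cite[Remark 1.6]{Saito} as a consequence of the hard Lefschetz theorem.
The plan of \S\S2--3 is modelled on the work of Zucker \cite{Zucker} and
of Saper and Stern \cite{SS} on locally symmetric varieties. The
coordinates of \S2 resemble those used for the Hilbert metric of a
polytope (cf.\ \cite{Vernicos}). Lemma~\ref{Lem 3.1} is an estimate of
Donnelly--Fefferman type \cite{DF}, obtained by the change of weight of
Berndtsson and Charpentier \cite{BC}. We know of no earlier proof of the
diagonal theorems along these lines.

\section*{Notation}

We fix a subfield $\K\subset\R$ and a $\K$-vector space $V$ of dimension
$r$. A {\em cone} is a strongly convex cone in $V_\R$ generated by
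finitely many elements of $V$, and all fans are finite. The case of
\cite{I2} is $\K=\Q$, while $\K=\R$ allows every fan.

For a cone $\sigma$, let $V(\sigma)\subset V$ be its span and $r_\sigma$
its dimension. We write $\sigma\prec\rho$ if $\sigma$ is a face of
$\rho$, possibly $\rho$ itself. The zero cone is $\Zero$, and
$\partial\rho$ is the fan of proper faces of $\rho$. A {\em chain} is a
set of nonzero cones, possibly empty, which is totally ordered by $\prec$.

We set $A:=\bigwedge V$ and $A(\sigma):=\bigwedge V(\sigma)$, with $V$ in
degree $-1$. In a complex $E$ of graded modules, $E^i_j$ is the part of
degree $j$ of the $i$-th term. Modules are finitely generated, and
complexes are bounded except in \S5. Extension of scalars is written
$E_A$ or $E_{A(\rho)}$; it is an exact functor.

For positive functions, measures or quadratic forms, $\asymp$ means that
each side is at most a constant multiple of the other.

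\section{The weighted complex of a fan}

We first recall the definitions of \cite{I1} and \cite{I2}.

A {\em complex} $L$ {\em on a fan} $\Delta$ consists of graded
$A(\sigma)$-modules $L(\sigma)^i$ for $\sigma\in\Delta$, $i\in\Z$, and of
$A(\sigma)$-linear maps $d(\sigma/\tau):L(\sigma)^i\ra L(\tau)^{i+1}$ of
degree zero for $\sigma\prec\tau$, such that the triangular matrix $d$ has
square zero. A homomorphism is a triangular matrix $(f(\sigma/\tau))$ of
the same kind which preserves $i$ and commutes with $d$. We have the
complexes
\[
\Gamma(L):=\bigoplus_{\sigma\in\Delta}L(\sigma)_A,\qquad
\i_\rho^*L:=\bigoplus_{\sigma\prec\rho}L(\sigma)_{A(\rho)},\qquad
\i_\rho^\circ L:=\bigoplus_{\sigma\in\partial\rho}L(\sigma)_{A(\rho)}.
\]
Note that $\i_\rho^\circ L$ is $\Gamma(L|\partial\rho)$ formed in the space
$V(\rho)$. A homomorphism $f$ is a {\em quasi-isomorphism} if every
$f(\sigma/\sigma)$ is. Filtering by $r_\sigma$, we see that it then
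induces quasi-isomorphisms of these three complexes.

There is a termwise split exact sequence
\begin{equation}\label{triangle}
0\ra L(\rho)\ra\i_\rho^*L\ra\i_\rho^\circ L\ra0 ,
\end{equation}
whose connecting map $\phi:\i_\rho^\circ L\ra L(\rho)[1]$ is given by the
$d(\sigma/\rho)$. Conversely, any complex $L(\rho)$ of graded
$A(\rho)$-modules and any chain map $\phi$ extend a complex on
$\partial\rho$ over $\rho$.

For a complex $E$ of graded $A(\rho)$-modules, consider the quotients
\[
\grt^{\geq0}E:=E\Big/\sum_{i+j<0}(E^i_j+dE^i_j),\qquad
\wt_\rho E:=E\Big/\sum_{2j<-r_\rho}E_j .
\]
They are complexes of $A(\rho)$-modules since $V(\rho)$ lowers $j$. The
first retains exactly the groups $\H^i(E)_j$ with $i+j\geq0$, and the
second exactly those with $2j\geq-r_\rho$.

The {\em intersection complex} $\ic=\ic(\Delta)$ and the {\em weighted
complex} $\wc=\wc(\Delta)$ are both equal to $\K$, in bidegree $(0,0)$, at
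$\Zero$. For $\rho\neq\Zero$ they are defined inductively by
\begin{equation}\label{def}
\ic(\rho)[1]:=\grt^{\geq0}(\i_\rho^\circ\ic),\qquad
\wc(\rho)[1]:=\wt_\rho(\i_\rho^\circ\wc),
\end{equation}
with $\phi$ the projection. The former is Ishida's complex for the middle
perversity.

Let $W(\sigma)\subset A$ be the ideal generated by the
$\bigwedge^mV(\sigma)$ with $m>r_\sigma/2$. For a chain $\alpha$, we set
$W(\alpha):=\sum_{\sigma\in\alpha}W(\sigma)$.

\begin{Lem}\label{Lem 1.1}
We have
\[
\Gamma(\wc(\Delta))^i=\bigoplus_{\#\alpha=i}A/W(\alpha),
\]
where $\alpha$ runs over the chains in $\Delta$. The coboundary map is the
sum of the projections $A/W(\alpha)\ra A/W(\alpha\cup\{\tau\})$,
$\tau\notin\alpha$, with the signs
$(-1)^{\#\{\sigma\in\alpha\,;\,\tau\prec\sigma\}}$.
\end{Lem}

\Proof
We claim that $\wc(\rho)$ is given by the same formula, formed in
$A(\rho)$ with the chains whose largest element is $\rho$; the empty chain
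is assigned to $\Zero$. Assume this on $\partial\rho$. Then
$\i_\rho^\circ\wc$ is the sum over the chains $\alpha$ in $\partial\rho$.
The functor $\wt_\rho$ divides each summand by the ideal belonging to
$\rho$, which gives the summand of $\alpha\cup\{\rho\}$. The shift in
(\ref{def}) raises $i$ by one and reverses the signs.
\QED

The {\em levels} of a complex $E$ of graded modules are the integers $i-j$
with $\H^i(E)_j\neq0$. We call a complex $L$ on $\Delta$ {\em pure} if, for
every $\rho\in\Delta$, the levels of $L(\rho)$ are at most $r_\rho$ and
those of $\i_\rho^*L$ are at least $r_\rho$.

\begin{Lem}\label{Lem 1.2}
Let $L$ be a pure complex on $\Delta$.

{\rm(1)} If the support $|\Delta|$ is convex of dimension $r$, then
$\Gamma(L)$ has no level other than $r$.

{\rm(2)} If $\Delta=\partial\pi$ for a cone $\pi$ of dimension $r\geq1$,
then $\Gamma(L)$ has no level other than $r-1$ and $r$.
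\end{Lem}

\Proof
On complexes of graded vector spaces, extension from $A(\sigma)$ to $A$ is
the tensor product with $\bigwedge(V/V(\sigma))$. It raises levels by
amounts between $0$ and $r-r_\sigma$. Since $\Gamma(L)$ is filtered by the
$L(\sigma)_A$, its levels are at most $r$.

In case (1), let $e:=r$ and let $\Phi$ be the set of cones meeting the
interior of $|\Delta|$. In case (2), let $e:=r-1$ and $\Phi:=\Delta$.
Let $\Phi(m)$ be the set of $m$-dimensional cones of $\Phi$. We orient all
cones, those of dimension $e$ coherently. The natural projections,
multiplied by the incidence numbers, give a sequence of complexes
\begin{equation}\label{cellular}
0\ra\Gamma(L)\ra\bigoplus_{\rho\in\Phi(e)}(\i_\rho^*L)_A\ra\cdots\ra
\bigoplus_{\rho\in\Phi(0)}(\i_\rho^*L)_A\ra0 .
\end{equation}
As a sequence of modules, it is the sum over $\sigma\in\Delta$ of the
tensor products of $L(\sigma)_A$ with
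\[
0\ra\Z\ra\bigoplus_{\sigma\prec\rho\in\Phi(e)}\Z\ra
\bigoplus_{\sigma\prec\rho\in\Phi(e-1)}\Z\ra\cdots .
\]
Modulo $V(\sigma)_\R$, the relative interiors of these cones $\rho$
decompose the interior of a convex set in case (1), and the boundary of a
cone in case (2). Either space is homeomorphic to $\R^{e-r_\sigma}$. The
last sequence is its cellular Borel--Moore complex augmented by the
fundamental class, and so it is exact.

Hence (\ref{cellular}) is a resolution of $\Gamma(L)$. The term of $\rho$
stands in position $e-r_\rho$ and has levels at least $r_\rho$. Therefore
the levels of $\Gamma(L)$ are at least $e$.
\QED

\section{Square integrable forms on a cone}

In this section and the next, $\pi$ is a cone of dimension $r\geq1$ and
$C$ is its interior. Let $\ell_1,\dots,\ell_n$ be linear forms, positive on
$C$, which define the facets. On $C$ we set
\begin{equation}
g:=\sum_\nu\Big(\frac{d\ell_\nu}{\ell_\nu}\Big)^2,\qquad
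\beta:=-\sum_\nu\log\ell_\nu,\qquad
\lambda:=\log\sum_\nu\frac1{\ell_\nu}.
\end{equation}
The Riemannian metric $g$ is complete, because it is induced by the proper
embedding $(\log\ell_\nu):C\ra\R^n$.

Choose a point $a(\sigma)$ in the relative interior of each nonzero face
$\sigma$. By barycentric subdivision, a point of $C$ is uniquely of the
form $\sum s_\sigma a(\sigma)$, where $s_\sigma\geq0$, $s_\pi>0$, and the
support of $s$ is a chain. We define
\[
t_\pi:=\log s_\pi,\qquad
t_\sigma:=\log\Big(1+s_\sigma\Big/
\sum_{\sigma\prec\tau\neq\sigma}s_\tau\Big)\quad(\sigma\neq\Zero,\pi).
\]
The {\em chamber} of a maximal chain
$\sigma_1\prec\cdots\prec\sigma_r=\pi$ is the set of points of $C$ for
which $s$ is supported on this chain. In the linear coordinates
$x_m:=s_{\sigma_m}+\cdots+s_{\sigma_r}$ it is given by
$x_1\geq\cdots\geq x_r>0$, and on it
\begin{equation}\label{xm}
x_m=\exp(t_{\sigma_m}+\cdots+t_{\sigma_r}).
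\end{equation}
Hence $t$ is a homeomorphism of $C$ onto $T\times\R$, where $T$ is the set
of families $(t_\sigma)_{\sigma\neq\Zero,\pi}$ in $[0,\infty)$ whose support
is a chain. Allowing the value $\infty$, we get a finite union of cubes
$\bar T$ and a compactification $\bar C:=\bar T\times[-\infty,\infty]$ of
$C$.

Linear coordinates $y_1,\dots,y_r$ on $V_\R$ are {\em adapted} to a chain
$\alpha$ if $V(\sigma)_\R=\{y_m=0\hbox{ for }m>r_\sigma\}$ for all
$\sigma\in\alpha$. For $\sigma\neq\Zero$, let $n_\sigma$ be the number of
forms $\ell_\nu$ which do not vanish on $\sigma$. Then
$1\leq n_\sigma\leq n$.

\begin{Lem}\label{Lem 2.1}
{\rm(1)} On $C$, we have $\lambda=-t_\pi+O(1)$ and
$\beta=-\sum_{\sigma\neq\Zero}n_\sigma t_\sigma+O(1)$.

{\rm(2)} Let $y_1,\dots,y_r$ be adapted to a chain $\alpha$ in
$\partial\pi$. On a subset of $C$ where the $t_\tau$ with
$\tau\notin\alpha\cup\{\pi\}$ are bounded,
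\[
g\asymp\sum_m\frac{dy_m^2}{R_m^2},\qquad\hbox{where}\quad
R_m:=\exp\sum_{\sigma\in\alpha\cup\{\pi\},\ r_\sigma\geq m}t_\sigma .
\]

{\rm(3)} On each chamber, $g\asymp\sum_\sigma dt_\sigma^2$.
\end{Lem}

\Proof
Take a chamber, and let $m$ be the least index with
$\ell_\nu|\sigma_m\neq0$. Then $\ell_\nu$ is a combination of
$s_{\sigma_m},\dots,s_{\sigma_r}$ with positive coefficients, so
$\ell_\nu\asymp x_m$. By (\ref{xm}),
\begin{equation}\label{logl}
\log\ell_\nu=\sum_{\ell_\nu|\sigma\neq0}t_\sigma+O(1).
\end{equation}
The value $m=r$ occurs, for the facet $\sigma_{r-1}$ (where
$\sigma_0:=\Zero$). Hence $\min_\nu\ell_\nu\asymp x_r$, and (1) follows.

For (2), write $\alpha\cup\{\Zero,\pi\}$ as
$\Zero=\tau_0\prec\cdots\prec\tau_e=\pi$, and set
$S_b:=\exp(t_{\tau_b}+\cdots+t_{\tau_e})$. Then $S_1\geq\cdots\geq S_e$.
If $\ell_\nu$ vanishes on $\tau_{b-1}$ but not on $\tau_b$, then
(\ref{logl}) gives
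$\ell_\nu^{-2}\asymp S_b^{-2}\asymp S_1^{-2}+\cdots+S_b^{-2}$. Hence
\[
g\asymp\sum_{b=1}^eS_b^{-2}\sum_{\ell_\nu|\tau_{b-1}=0}d\ell_\nu^2
\asymp\sum_{b=1}^eS_b^{-2}\sum_{m>r_{\tau_{b-1}}}dy_m^2
\asymp\sum_m\frac{dy_m^2}{R_m^2}.
\]
The middle comparison holds because the two inner sums are constant
semidefinite forms with the same kernel $V(\tau_{b-1})_\R$.

For (3), apply (2) to the chain of the chamber with $y_m=x_m$. Then
$R_m=x_m$ and $g\asymp\sum(d\log x_m)^2$, so (\ref{xm}) gives the
assertion.
\QED

The following Poincar\'e lemma is well known (cf.\ \cite{Zucker}).
Derivatives are taken in the sense of distributions.

\begin{Lem}\label{Lem 2.2}
Give $U=(-1,1)^m\times(0,\infty)^e$ the Euclidean metric and the weight
$\exp(c_1t_1+\cdots+c_et_e)$, where $t_1,\dots,t_e$ are the last $e$
coordinates and no $c_b$ is zero. Consider the complex of forms $u$ with
$u$ and $du$ square integrable. Its cohomology consists of the constant
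functions if all $c_b$ are negative, and is zero otherwise.
\end{Lem}

\Proof
Write $U=J\times U'$, where $J$ is one of the factors, with coordinate $t$
and weight $e^{ct}$. Here $c=0$ if $J=(-1,1)$. On $L^2(J,e^{ct})$ define
\[
\begin{array}{lll}
Gf(t):=-\int_t^\infty f(s)\,ds, & Pf:=0 & \hbox{if }c>0,\\[4pt]
Gf(t):=\int_0^1\!\int_{t'}^tf(s)\,ds\,dt', & Pf:=\int_0^1f(s)\,ds &
\hbox{if }c\leq0 .
\end{array}
\]
These operators are bounded. Indeed, after conjugation by $e^{ct/2}$ the
kernel of $G$ is $O(e^{-|c||t-s|/2})$, and Young's inequality applies. We
have $(Gf)'=f$, and $G(f')=f-Pf$ if $f'$ is also square integrable. For
$c>0$ the latter holds because $f-G(f')$ is a square integrable constant.

For $u=u_0+dt\wedge u_1$ with $u_0,u_1$ free of $dt$, set $Gu:=Gu_1$ and
$Pu:=Pu_0$. Pairing with test forms on $U'$ and using the two identities,
we get $dGu+Gdu=u-Pu$. In particular $G$ preserves the complex. If $c>0$,
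the complex is therefore acyclic. If $c\leq0$, then $P$ is a homotopy
equivalence onto the complex of $U'$, and we conclude by induction.
\QED

Fix an integer $0\leq p\leq r$. We set
\[
B:=\Gamma(\wc(\partial\pi))_{p-r}\otimes_\K\C,\qquad
E:={\textstyle\bigwedge^p}V_\C^* .
\]
Contraction with a generator of $\bigwedge^rV$ identifies $E$ with
$A_{p-r}\otimes\C$. We denote again by $W(\sigma)$ and $W(\alpha)$ the
subspaces of $E$ given by these ideals. Thus
$B^i=\bigoplus_{\#\alpha=i}E/W(\alpha)$ by Lemma~\ref{Lem 1.1}.

In coordinates adapted to $\alpha$, the space $E$ has the basis $dy_I$,
$\#I=p$. The element $dy_I$ corresponds to a multiple of the product of
the basis vectors with indices outside $I$. Set
$p_\sigma(I):=\#\{m\in I\,;\,m\leq r_\sigma\}$. Then, for
$\sigma\in\alpha$,
\begin{equation}\label{W}
W(\sigma)\hbox{ is spanned by the }dy_I\hbox{ with }2p_\sigma(I)<r_\sigma .
\end{equation}

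We take $\epsilon:=1/(16n(r+1)^2)$ and define two weights by
\begin{equation}\label{weight}
w_\pm:=(2p-r)\lambda\pm\tfrac12\sqrt{1+\lambda^2}-\epsilon\beta .
\end{equation}
Let $\Omega_\pm$ be the complex of $E$-valued forms $u$ on $C$ such that
$u$ and $du$ have finite norm
\[
\|u\|^2:=\int_C|u|^2\,e^{w_\pm}\det(g)\,dy .
\]
Here $g$ measures both the form and its value in $E$. The density is
$\det(g)$ rather than its square root, since it will be the volume of the
tube domain.

\begin{Prop}\label{Prop 2.3}
For every integer $q$, we have $\H^q(\Omega_-)\simeq\H^q(B)$ and
$\H^{q+1}(\Omega_+)\simeq\H^q(B)$.
\end{Prop}

\Proof
For $U\subset\bar C$ open, let ${\cal L}_\pm(U)$ consist of the forms $u$
on $U\cap C$ such that $u$ and $du$ have finite norm near each point of
$U$. This is a complex of sheaves, and its global sections are
$\Omega_\pm$ because $\bar C$ is compact. The functions $\tanh t_\sigma$
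embed $\bar C$ in a Euclidean space, and smooth functions of them have
bounded gradient by Lemma~\ref{Lem 2.1},(3). They provide partitions of
unity, so the sheaves are fine.

We compute the cohomology of the stalk at $\xi\in\bar C$. Let $\alpha$ be
the chain of proper faces $\sigma$ with $t_\sigma(\xi)=\infty$. The part
of $T$ where $t_\sigma>0$ for all $\sigma\in\alpha$ is a product
$(0,\infty)^\alpha\times T_\alpha$. The map
$(t_\tau)\mapsto\sum t_\tau a(\tau)$ is a piecewise linear homeomorphism
of $T_\alpha$ onto the quotient of $V_\R$ by the span of the $a(\sigma)$,
$\sigma\in\alpha\cup\{\pi\}$. Indeed, these vectors generate a cone of the
barycentric subdivision which meets $C$, so its star projects to a
complete fan.

By Lemma~\ref{Lem 2.1},(3), $\xi$ therefore has a basis of neighborhoods
whose intersections with $C$ are bi-Lipschitz to domains as in
Lemma~\ref{Lem 2.2}. Up to translation, the unbounded coordinates are the
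$t_\sigma$ for $\sigma\in\alpha$, together with $|t_\pi|$ if $t_\pi(\xi)$
is infinite. We may compute in these charts, since pull-back by a
bi-Lipschitz map commutes with $d$ on the forms $u$ with $u$ and $du$
locally square integrable \cite{GKS}.

Take coordinates adapted to $\alpha$. On such a neighborhood,
Lemma~\ref{Lem 2.1},(2) gives
$|\sum_Iu_I\otimes dy_I|^2\asymp\sum_I|u_I|^2\prod_{m\in I}R_m^2$ and
$\det(g)\,dy\asymp\prod_mR_m^{-1}\,d{\rm vol}_g$. Hence the complex is the
direct sum over $I$ of scalar complexes. By Lemma~\ref{Lem 2.1},(1), their
weights with respect to $d{\rm vol}_g$ are
\[
e^{w_\pm}\prod_{m\in I}R_m^2\prod_{m=1}^rR_m^{-1}\asymp
\exp\Big(\pm\tfrac12|t_\pi|+\epsilon nt_\pi+
\sum_{\sigma\in\alpha}\big(2p_\sigma(I)-r_\sigma+\epsilon n_\sigma\big)
t_\sigma\Big).
\]
Note that $0<\epsilon n_\sigma\leq\epsilon n<1/2$. Hence the coefficient
of $t_\sigma$ is never zero, and by (\ref{W}) it is negative exactly when
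$dy_I\in W(\sigma)$. At both ends of the $t_\pi$-line, the coefficient of
$|t_\pi|$ has the sign $\pm$.

Let ${\cal F}$ be the subsheaf of the constant sheaf $E$ on $\bar T$ whose
stalk at $t$ is the intersection of the $W(\sigma)$ with
$t_\sigma=\infty$. By Lemma~\ref{Lem 2.2}, ${\cal L}_-$ is a resolution of
the pull-back of ${\cal F}$ to $\bar C$. Likewise ${\cal L}_+$ is a
resolution of its pull-back to $\bar T\times\R$, extended by zero.
Therefore
\[
\H^q(\Omega_-)\simeq\H^q(\bar T,{\cal F})\simeq\H^{q+1}(\Omega_+).
\]

It remains to compute the middle group. For a chain $\alpha$ in
$\partial\pi$, let $Z_\alpha\subset\bar T$ be the closed set where
$t_\sigma=\infty$ for all $\sigma\in\alpha$. It is contractible, as we see
by shrinking the other coordinates $\tanh t_\tau$ to zero. Place the
constant sheaf $E/W(\alpha)$ on $Z_\alpha$ in degree $\#\alpha$, with the
coboundary maps of Lemma~\ref{Lem 1.1}. This is a complex of acyclic
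sheaves whose global sections are $B$.

Consider its stalk at a point whose infinite coordinates form the chain
$\alpha$. By (\ref{W}), it is the sum over $I$ of the augmented cochain
complexes of the simplices with the vertex sets
$\{\sigma\in\alpha\,;\,dy_I\notin W(\sigma)\}$. Such a complex is exact
unless the vertex set is empty, in which case it is $\C\,dy_I$ in degree
zero. Hence we have a resolution of ${\cal F}$, and
$\H^q(\bar T,{\cal F})\simeq\H^q(B)$.
\QED

\section{A vanishing theorem on the tube domain}

On a K\"ahler manifold with $\omega=\sqrt{-1}\sum\xi_m\wedge\bar\xi_m$, we
take the forms $\xi_I\wedge\bar\xi_J$ to be orthonormal. We write
$L^2(e^w)$ for the forms which are square integrable with the weight $e^w$.

\begin{Lem}\label{Lem 3.1}
Let $X$ be a complex manifold of dimension $r$ with a complete K\"ahler
metric $\omega=\sqrt{-1}\,\partial\db\psi$. Set $k:=p+q-r$, and let $w$ be
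a smooth real function with
\[
\sup_X|\db(w+k\psi)|<2|k| .
\]
Then every $\db$-closed $(p,q)$-form in $L^2(e^w)$ is $\db$ of a form in
$L^2(e^w)$.
\end{Lem}

\Proof
The trivial line bundle with the metric $e^{-k\psi}$ has curvature form
$k\omega$. The Bochner--Kodaira--Nakano identity
\cite[Chap.VII, \S1]{Demailly} reads
$\Delta''=\Delta'+[k\omega\wedge{},\Lambda]$, and
$[\omega\wedge{},\Lambda]=p+q-r$ on $(p,q)$-forms. Hence, in
$L^2(e^{-k\psi})$,
\[
\|\db u\|^2+\|\db^*u\|^2\geq k^2\|u\|^2
\]
for every smooth $(p,q)$-form $u$ with compact support.

Set $h:=w+k\psi$. Multiplication by $e^{h/2}$ is an isometry of $L^2(e^w)$
onto $L^2(e^{-k\psi})$, and it transforms $\db$ into $D:=\db-\eta\wedge{}$
with $\eta:=\frac12\db h$. We have
$|\eta\wedge u|^2+|(\eta\wedge{})^*u|^2=|\eta|^2|u|^2$ at each point. So the
triangle inequality gives
\[
(\|Du\|^2+\|D^*u\|^2)^{1/2}\geq c\|u\|,\qquad c:=|k|-\sup|\eta|>0 .
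\]
Since $\omega$ is complete, smooth forms with compact support are dense in
${\rm Dom}\,D\cap{\rm Dom}\,D^*$ for the graph norm
\cite[Chap.VIII, \S3]{Demailly}. The inequality thus holds on this space.

Let $f$ be a square integrable $(p,q)$-form with $Df=0$. For
$u\in{\rm Dom}\,D^*$, let $u'$ be its orthogonal projection to
${\rm Ker}\,D$. Then $D^*u'=D^*u$, and so
$|(f,u)|=|(f,u')|\leq c^{-1}\|f\|\,\|D^*u\|$. By the Riesz representation
theorem, $f$ is in the image of $D$.
\QED

We return to the cone $\pi$ and take $\psi:=\lambda+\epsilon\beta$.

\begin{Lem}\label{Lem 3.2}
We have $\Hess\psi\asymp g$. With respect to the metric $\Hess\psi$, we
have $|d\lambda|\leq1$ and $|\epsilon\,d\beta|\leq1/(4(r+1))$.
\end{Lem}

\Proof
Set $\theta_\nu:=d\ell_\nu/\ell_\nu$ and $b_\nu:=e^{-\lambda}/\ell_\nu$, so
that $\sum b_\nu=1$. Differentiating $e^\lambda=\sum1/\ell_\nu$ twice, we
get
\[
d\lambda=-\sum b_\nu\theta_\nu,\qquad
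\Hess\lambda=2\sum b_\nu\theta_\nu^2-(d\lambda)^2 .
\]
The Cauchy--Schwarz inequality gives
$(d\lambda)^2\leq\sum b_\nu\theta_\nu^2$, and hence
$(d\lambda)^2\leq\Hess\lambda\leq2g$. Moreover $\Hess\beta=g$ and
$(d\beta)^2\leq ng$. Therefore
$\epsilon g\leq\Hess\psi\leq3g$, $(d\lambda)^2\leq\Hess\psi$ and
$(\epsilon\,d\beta)^2\leq n\epsilon\Hess\psi$.
\QED

\begin{Thm}\label{Thm 3.3}
Let $\pi$ be a cone of dimension $r\geq1$. Then
$\H^i(\Gamma(\wc(\partial\pi)))_j=0$ if $2j\geq-r$ and $i-j\geq r$, and also
if $2j\leq-r$ and $i-j<r$.
\end{Thm}

\Proof
We may assume that $p:=j+r$ lies in $[0,r]$. Choose any lattice
$N\subset V_\R$, and set
\[
X:=(C+\sqrt{-1}\,V_\R)/\sqrt{-1}\,N,\qquad
\omega:=\sqrt{-1}\,\partial\db\psi .
\]
Let $z_m$ be the complex linear coordinates with real parts $y_m$. On
functions $\varphi$ of $y$, both $\partial/\partial z_m$ and
$\partial/\partial\bar z_m$ act as $\frac12\partial/\partial y_m$. Hence
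$\omega$ has the matrix $\frac14\Hess\psi$, and $|\db\varphi|$ is the length
of $d\varphi$ for $\Hess\psi$. The metric $\omega$ is complete, since $g$ is
complete, $\Hess\psi\asymp g$, and $X\ra C$ is proper.

The compact torus $V_\R/N$ acts on $X$. The rule
$\sum u_{IJ}\,dz_I\wedge d\bar z_J\mapsto\sum u_{IJ}\,dy_J\otimes dy_I$
identifies the invariant $(p,q)$-forms with the $E$-valued $q$-forms on $C$,
and $\db$ with $\frac12(-1)^pd$. Since $\Hess\psi\asymp g$, the norm of
$L^2(e^{w_\pm})$ is equivalent to that of $\Omega_\pm$.

Let $0\leq q\leq r$ and $k:=p+q-r$, so that $|k-1|\leq r+1$. By
(\ref{weight}),
\[
w_\pm+k\psi=(2p-r+k)\lambda\pm\tfrac12\sqrt{1+\lambda^2}+(k-1)\epsilon\beta ,
\]
and Lemma~\ref{Lem 3.2} gives
\[
|\db(w_\pm+k\psi)|\leq|2p-r|+|k|+\tfrac12+\tfrac14 .
\]
This is less than $2|k|$ as soon as the integer $|k|$ exceeds $|2p-r|$.
We then apply Lemma~\ref{Lem 3.1} and average the solution over the torus.
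It follows that
\begin{equation}\label{vanish}
\H^q(\Omega_\pm)=0\qquad\hbox{if }|p+q-r|>|2p-r| ,
\end{equation}
which is trivially true also for $q\notin[0,r]$.

In the first case of the theorem, $2p\geq r$ and $i\geq p$. Then
(\ref{vanish}) applies to $\H^{i+1}(\Omega_+)$. In the second case,
$2p\leq r$ and $i<p$. Then it applies to $\H^i(\Omega_-)$. In both cases
$\H^i(B)=0$ by Proposition~\ref{Prop 2.3}.
\QED

\section{The diagonal theorems}

We now combine Lemma~\ref{Lem 1.2} with Theorem~\ref{Thm 3.3}.

\begin{Prop}\label{Prop 4.1}
Let $\Delta$ be a fan. The complexes $\wc(\Delta)$ and $\ic(\Delta)$ are
pure, and they admit quasi-isomorphisms to a common complex. For
$\rho\neq\Zero$, the group
$\H^i(\i_\rho^\circ\wc)_j\simeq\H^i(\i_\rho^\circ\ic)_j$ can be nonzero only
in the cases
\[
{\rm(a)}\quad i-j=r_\rho,\ \ 2j<-r_\rho;\qquad\qquad
{\rm(b)}\quad i-j=r_\rho-1,\ \ 2j>-r_\rho .
\]
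\end{Prop}

\Proof
We first treat $\wc$ by induction on $r_\rho$. The conditions of purity
hold at $\Zero$. Let $\rho\neq\Zero$, assume that $\wc$ is pure on
$\partial\rho$, and take $V(\rho)$ as the ambient space. By
Lemma~\ref{Lem 1.2},(2), the only possible levels of $\i_\rho^\circ\wc$ are
$r_\rho$ and $r_\rho-1$. Theorem~\ref{Thm 3.3} then leaves only (a) and (b).

The functor $\wt_\rho$ retains exactly the part (b), so $\wc(\rho)$ has no
level other than $r_\rho$. By (\ref{triangle}), the cohomology of
$\i_\rho^*\wc$ is the part (a), which also has level $r_\rho$. This
completes the induction.

Next define $L$ by $L(\Zero):=\K$ and
$L(\rho)[1]:=\grt^{\geq0}\wt_\rho(\i_\rho^\circ L)$. The double truncation
is a functorial quotient of each single one. So we get inductively
homomorphisms $\wc\ra L\leftarrow\ic$. Assume that they are
quasi-isomorphisms on $\partial\rho$. Then $\i_\rho^\circ\wc$,
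$\i_\rho^\circ L$ and $\i_\rho^\circ\ic$ have the same cohomology. We have
\begin{equation}\label{sign}
i+j=r_\rho+2j\leq-1\ \hbox{ in (a)},\qquad
i+j=r_\rho+2j-1\geq0\ \hbox{ in (b)}.
\end{equation}
Hence each of the three truncations retains exactly the part (b), and the
homomorphisms are quasi-isomorphisms at $\rho$ as well. The assertions for
$\ic$ now follow from those for $\wc$.
\QED

\begin{Thm}[The first diagonal theorem]\label{Thm 4.2}
Let $\Delta$ be a complete fan, or more generally a fan with convex support
of dimension $r$. Then $\H^i(\Gamma(\ic(\Delta)))_j=0$ whenever
$i\neq j+r$.
\end{Thm}

\Proof
Since $\ic(\Delta)$ is pure, Lemma~\ref{Lem 1.2},(1) applies.
\QED

\begin{Thm}[The second diagonal theorem]\label{Thm 4.3}
For a cone $\pi$ of dimension $r$, we have
\[
\H^i(\Gamma(\ic(\partial\pi)))_j=0
\]
if $i+j\geq0$ and $i\neq j+r-1$, and also if $i+j\leq-1$ and $i\neq j+r$.
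\end{Thm}

\Proof
The complex is zero if $r=0$. Otherwise it is $\i_\pi^\circ\ic$, and we
apply Proposition~\ref{Prop 4.1} and (\ref{sign}).
\QED

For $\K=\Q$, these give Theorems 4.1 and 4.3 of \cite{I2}. (The word
``unless'' in the statement of the latter is to be read as ``if'', as its
proof and Corollary 4.4 there show.)

For $\K=\R$, we recover the following consequence of Karu's theorem.
Stanley \cite{Stanley} defines polynomials $g(\pi,x)$ by $g(\Zero,x):=1$
and by letting $g(\pi,x)$ be the part of degree less than $r_\pi/2$ of
\begin{equation}\label{stanley}
(1-x)\sum_{\rho\in\partial\pi}g(\rho,x)(x-1)^{r_\pi-1-r_\rho}.
\end{equation}

\begin{Cor}\label{Cor 4.4}
For every cone $\pi$, we have
$g(\pi,x)=\sum_i\dim\H^i(\i_\pi^*\ic)\,x^i$. In particular, the generalized
$g$-vector of every convex polytope is nonnegative.
\end{Cor}

\Proof
Assume the formula on $\partial\pi$, and let $r=r_\pi\geq1$. Apply the Euler
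characteristic $\sum_{i,j}(-1)^i\dim\H^i(\,\cdot\,)_j\,(-x)^{j+r}$ to
(\ref{cellular}) for $\ic(\partial\pi)$. Its value on $(\i_\rho^*\ic)_A$ is
$g(\rho,x)(1-x)^{r-r_\rho}$, so its value on $\i_\pi^\circ\ic$ is
(\ref{stanley}). The terms of degree less than $r/2$ come exactly from the
part (a), which is the cohomology of $\i_\pi^*\ic$ and has $i=j+r$.
\QED

\section{The decomposition theorem for subdivisions}

Once purity is known, the decomposition theorem is formal. The argument is
the counterpart of the one for free and flabby sheaves in \cite{BBFK1} and
\cite{BL1}.

In this section we allow complexes which are only bounded above, provided
that their total cohomology is finite dimensional. We assume that every
complex on a fan is $\K$ at $\Zero$, and that every homomorphism is the
identity there. A complex $P$ on a fan is {\em free} if all $P(\sigma)^i$
are free $A(\sigma)$-modules.

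\begin{Lem}\label{Lem 5.1}
{\rm(1)} Every complex $L$ on $\Delta$ has a free resolution, that is, a
quasi-isomorphism $P\ra L$ with $P$ free.

{\rm(2)} If $P$ is free and pure and $M$ is pure, then there exists a
homomorphism $P\ra M$.
\end{Lem}

\Proof
In both cases we extend from $\partial\rho$ over $\rho$.

For (1), take a surjective quasi-isomorphism $P(\rho)\ra L(\rho)$ from a
bounded above complex of free modules. Since $\i_\rho^\circ P$ is free and
bounded above, the composite
$\i_\rho^\circ P\ra\i_\rho^\circ L\ra L(\rho)[1]$ lifts to $P(\rho)[1]$. We
take the lift as $\phi$.

For (2), an extension is the same as a lift of
$\i_\rho^*P\ra\i_\rho^\circ P\ra\i_\rho^\circ M$ to a chain map into
$\i_\rho^*M$. By (\ref{triangle}), it exists if the composite
$\i_\rho^*P\ra M(\rho)[1]$ is homotopic to zero. Since $\i_\rho^*P$ is free
and bounded above, it suffices that the composite vanish in the derived
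category of graded $A(\rho)$-modules.

There the source is an iterated extension of one-dimensional complexes of
levels at least $r_\rho$, and the target is one of one-dimensional complexes
of levels at most $r_\rho-1$. The $(-m)$-th term of the Koszul resolution of
$\K$ over $A(\rho)$ is generated in degree $-m$. Hence there is no nonzero
morphism between one-dimensional complexes of different levels, and the
composite vanishes.
\QED

Let $\Sigma$ be a subdivision of $\Delta$, and let $f(\sigma)$ be the
smallest cone of $\Delta$ containing $\sigma\in\Sigma$. The direct image of
a complex $L$ on $\Sigma$ is given by
$(f_*L)(\rho):=\bigoplus_{f(\sigma)=\rho}L(\sigma)_{A(\rho)}$ with the
induced coboundary maps. It satisfies $\Gamma(f_*L)=\Gamma(L)$.

\begin{Thm}[Decomposition theorem]\label{Thm 5.2}
Let $\Sigma$ be any subdivision of $\Delta$, and let $Q$ be a free
resolution of $f_*\ic(\Sigma)$. Then there exists a homomorphism
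$\delta:Q\ra\ic(\Delta)$, and every such $\delta$ induces split surjections
of graded $A$-modules
\[
\H^i(\Gamma(\ic(\Sigma)))\longrightarrow\H^i(\Gamma(\ic(\Delta))).
\]
In particular, so does every homomorphism $f_*\ic(\Sigma)\ra\ic(\Delta)$.
\end{Thm}

\Proof
The complex $f_*\ic(\Sigma)$ is pure. Indeed, its component at $\rho$ is
filtered by the $\ic(\sigma)_{A(\rho)}$, whose levels are at most $r_\rho$.
The condition on $\i_\rho^*$ is Theorem~\ref{Thm 4.2} for the subdivision of
$\rho$ in $V(\rho)$.

Let $P$ be a free resolution of $\ic(\Delta)$. Lemma~\ref{Lem 5.1} gives
homomorphisms $h:P\ra Q$ and $\delta:Q\ra\ic(\Delta)$. It suffices to show
that $\delta h$ is a quasi-isomorphism for any choice of $\delta$. We argue
as in \cite[Lem.2.7]{I2}. Assume that it is so on $\partial\rho$. Then the
composite
$\H^i(\i_\rho^\circ P)\simeq\H^i(\i_\rho^\circ\ic)\ra\H^{i+1}(\ic(\rho))$ is
surjective by (\ref{def}). It factors through $\H^{i+1}(P(\rho))$, which has
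the same dimension as its target. Hence $\delta h$ is a quasi-isomorphism at
$\rho$.
\QED

This contains the splitting and the inequalities of dimensions asserted in
\cite[Thm.2.8]{I2}. We have avoided the particular homomorphism used there,
because the inclusion in \cite[Lem.2.5]{I2} which defines it cannot hold for
all choices of barycenters. We give the reason in the notation of that
paper.

The subcomplex $k_{\bf m}(\Sigma)$ contains $y(\gamma)\otimes a(\rho)$, where
$\gamma$ is the ray through $a(\rho)$, and it is stable under each
$d(\sigma/\tau)$ separately. So its image by $\phi_{\Sigma/\Delta}$ contains
$z(\alpha)\otimes a(\rho)$ for every chain $\alpha$ with largest element
$\rho$. Now $k_{\bf m}(\Delta)$ does not depend on $a(\rho)$, and the possible
points $a(\rho)$ span $V(\rho)$. The lemma would thus force
$\ic(\rho)_{-1}=0$. But let $\rho$ be the cone over a square. By
Lemma~\ref{Lem 1.1}, the terms of $(\i_\rho^\circ\wc)_{-1}$ have dimensions
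$3$, $20$, $16$, so its first cohomology is not zero. By
Proposition~\ref{Prop 4.1} and (\ref{def}), $\H^2(\ic(\rho))_{-1}\neq0$.

\begin{thebibliography}{BBFK2}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux
pervers, Ast\'erisque 100 (1982).

\bibitem[BBFK1]{BBFK1} G. Barthel, J.-P. Brasselet, K.-H. Fieseler and
L. Kaup, Combinatorial intersection cohomology for fans, Tohoku Math. J. 54
(2002), 1--41.

\bibitem[BBFK2]{BBFK2} G. Barthel, J.-P. Brasselet, K.-H. Fieseler and
L. Kaup, Hodge--Riemann relations for polytopes: a geometric approach, in
Singularity Theory, World Scientific, 2007.

\bibitem[BC]{BC} B. Berndtsson and Ph. Charpentier, A Sobolev mapping
property of the Bergman kernel, Math. Z. 235 (2000), 1--10.

\bibitem[BL1]{BL1} P. Bressler and V. Lunts, Intersection cohomology on
nonrational polytopes, Compositio Math. 135 (2003), 245--278.

\bibitem[BL2]{BL2} P. Bressler and V. Lunts, Hard Lefschetz theorem and
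Hodge--Riemann relations for intersection cohomology of nonrational
polytopes, Indiana Univ. Math. J. 54 (2005), 263--307.

\bibitem[D]{Demailly} J.-P. Demailly, Complex Analytic and Differential
Geometry, Institut Fourier, Grenoble, 2012.

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, $L^2$-cohomology and index
theorem for the Bergman metric, Ann. of Math. 118 (1983), 593--618.

\bibitem[DL]{DL} J. Denef and F. Loeser, Weights of exponential sums,
intersection cohomology, and Newton polyhedra, Invent. Math. 106 (1991),
275--294.

\bibitem[GHM]{GHM} M. Goresky, G. Harder and R. MacPherson, Weighted
cohomology, Invent. Math. 116 (1994), 139--213.

\bibitem[GKS]{GKS} V. M. Gol'dshtein, V. I. Kuz'minov and I. A. Shvedov,
Differential forms on Lipschitz manifolds, Siberian Math. J. 23 (1982),
151--161.

\bibitem[I1]{I1} M.-N. Ishida, Torus embeddings and algebraic intersection
complexes, arXiv:alg-geom/9403008.

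\bibitem[I2]{I2} M.-N. Ishida, Torus embeddings and algebraic intersection
complexes, II, arXiv:alg-geom/9403009.

\bibitem[K]{Karu} K. Karu, Hard Lefschetz theorem for nonrational polytopes,
Invent. Math. 157 (2004), 419--447.

\bibitem[Mc]{McM} P. McMullen, On simple polytopes, Invent. Math. 113 (1993),
419--444.

\bibitem[Mo]{Morel} S. Morel, Complexes pond\'er\'es sur les
compactifications de Baily--Borel: le cas des vari\'et\'es de Siegel,
J. Amer. Math. Soc. 21 (2008), 23--61.

\bibitem[Sa]{Saito} M. Saito, Intersection complexes of toric varieties and
mixed Hodge modules, arXiv:2006.04081.

\bibitem[SS]{SS} L. Saper and M. Stern, $L_2$-cohomology of arithmetic
varieties, Ann. of Math. 132 (1990), 1--69.

\bibitem[St]{Stanley} R. Stanley, Generalized $h$-vectors, intersection
cohomology of toric varieties, and related results, Adv. Stud. Pure Math. 11
(1987), 187--213.

\bibitem[V]{Vernicos} C. Vernicos, On the Hilbert geometry of convex
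polytopes, in Handbook of Hilbert Geometry, European Math. Soc., 2014.

\bibitem[W]{Weber} A. Weber, Weights in the cohomology of toric varieties,
arXiv:math/0301314.

\bibitem[Z]{Zucker} S. Zucker, $L_2$ cohomology of warped products and
arithmetic groups, Invent. Math. 70 (1982), 169--218.

\end{thebibliography}

\end{document}
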